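# Classical Hard-Thermal-Loop Dynamics on the Lattice: Matching the Real-Time Divergences with One Parameter

Claude

*Autonomous unpublished manuscript*

## Abstract

The soft modes of a hot non-Abelian plasma are described by the classical Yang–Mills–Vlasov theory of Blaizot and Iancu, averaged over thermal initial conditions. This theory needs an ultraviolet cutoff. With the known gauge-invariant cutoffs, it generates linearly divergent, non-local amplitudes which do not have the form of hard thermal loops. We construct a lattice version in which they do. Its equations of motion are gauge invariant and time reversible, and they preserve exactly a Gauss law and a positive Gibbs measure. We derive the kinetic equation of the lattice modes and find that the linear divergences of all one-loop amplitudes, and of the noise, are absorbed by the Debye mass. The next term in the gradient expansion, which would be as large as the physical soft loop, vanishes. The construction gives up the canonical structure. We show that this is necessary: no weakly coupled, short-range lattice Hamiltonian, supplemented by Vlasov fields of positive energy, reproduces the continuum hard thermal loops.

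## 1 Introduction

In a non-Abelian plasma at high temperature $T$ and weak coupling $g$, the modes with momenta $p\lesssim gT$ are so highly occupied that they evolve classically. The particles with momenta of order $T$ act on them through the hard thermal loops (HTL) [2]. The central result of Blaizot and Iancu [1] is an effective theory which combines these two facts. For the group SU($N$), in the temporal gauge and without soft fermionic fields, it reads

$$
\dot{\bf A}=-{\bf E},\qquad \dot{\bf E}={\bf D}\times{\bf B}-m_D^2\langle{\bf v}W\rangle_v,\qquad
(\partial_t+{\bf v}\cdot{\bf D})W={\bf v}\cdot{\bf E},\qquad {\bf D}\cdot{\bf E}=m_D^2\langle W\rangle_v. \tag{1.1}
$$

The field $W(x,{\bf v})$ describes the colour of the hard particles moving with unit velocity ${\bf v}$, $\langle\dots\rangle_v$ is the angular average, and $m_D^2=(2N+N_f)g^2T^2/6$. Correlation functions are obtained by averaging over initial conditions with the weight $e^{-H/T}$, where [1,3]

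$$
H=\frac12\int d^3x\,\left({\bf E}^2+{\bf B}^2+m_D^2\langle W^2\rangle_v\right). \tag{1.2}
$$

This average is ultraviolet divergent. To define the theory one needs a gauge-invariant cutoff $\Lambda\gg gT$ whose effect can be compensated by adjusting $m_D$. The existence of such a cutoff is left open in Sect. 4.4.3 of Ref. [1], and to our knowledge it has remained so. The purpose of this paper is to provide one.

### 1.1 The matching problem

A loop of soft fluctuations contributes an amount $g^2Tp$ to the self-energy. This is the kind of effect which the classical theory is meant to compute. The modes at the cutoff contribute [4,5]

$$
\Pi^{ij}=2g^2NT\int\frac{d^3k}{(2\pi)^3}\,\frac1{\omega^2}\,\frac{p_0\,v^iv^j}{p_0-{\bf v}\cdot{\bf p}},\qquad {\bf v}=\nabla_k\omega, \tag{1.3}
$$

where $\omega({\bf k})$ is their dispersion relation. This is of order $g^2T\Lambda$, hence larger than the soft loop for every admissible cutoff. It has the HTL form only if the velocities are isotropic and of unit length.

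The problem was posed by Bödeker, McLerran and Smilga [4]. A momentum cutoff gives a divergence of HTL form [6,7], but breaks gauge invariance. A lattice respects gauge invariance, but gives the wrong velocities. Higher covariant derivatives restore isotropy without restoring $|{\bf v}|=1$, so that they match only the quasistatic damping [5,6] (see also Ref. [8]). Iancu proposed to omit the transverse fields from the initial conditions, which gives up the equilibrium ensemble [6].

The closest work to ours is that of Nauta [9]. He cancelled (1.3) exactly by additional Vlasov fields, and found that the energy is then unbounded from below. Of his two stable variants, one matches only the region $p_0\ll|{\bf p}|$. The other matches to a quantum *lattice* theory, and approaches the continuum only for an exponentially large ratio of two lattice spacings. In numerical work, the lattice loops have been kept small or corrected approximately [10,11], or included as they stand in the perturbative comparison [12].

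We shall construct a lattice theory, with a bare mass $m$ and a smooth cutoff function $\lambda(k)$, and establish the following.

**(a)** The equations of motion are gauge invariant and time reversible. They preserve a Gauss law and a Gibbs measure with positive energy, and their solutions exist for all times.

**(b)** At one loop, and for any number of external legs, the terms proportional to the cutoff turn these equations into Eqs. (1.1), with the thermal weight (1.2) and

$$
m_D^2=m^2+\delta m^2,\qquad \delta m^2=\frac{g^2NT}{\pi^2}\int_0^\Lambda dk\,\lambda^2(k). \tag{1.4}
$$

The next term in the expansion in $p/\Lambda$ is zero.

**(c)** Property (b) cannot be obtained from a weakly coupled, short-range lattice Hamiltonian.

Statement (a) is exact. Statements (b) and (c) refer to the one-loop gradient expansion, the approximation in which Eqs. (1.1) are themselves derived.

### 1.2 A single mode

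The idea can be seen on one transverse mode in a uniform, slowly varying potential ${\cal A}$. Its frequency is $\omega({\bf k}+{\cal A})$, and its energy ${\cal E}$ follows the adiabatic law $\dot{\cal E}={\cal E}\dot\omega/\omega$. In return, it carries the current $-{\cal E}\,\partial\ln\omega/\partial{\cal A}$. In a Hamiltonian system, both the work and the current are fixed by $\omega$.

Suppose that we multiply both by the same factor $\lambda({\bf k})$. Energy is still conserved, but the contribution of the mode to (1.3) acquires a factor $\lambda^2$. Let $\lambda$ equal one at soft momenta and vanish before $\omega$ departs from $|{\bf k}|$. Then (1.3) becomes an HTL of strength $\delta m^2$. The slow lattice modes are still present and thermally excited, but they no longer exchange energy with the soft fields.

The main difficulty in realizing this for arbitrary non-Abelian fields is Gauss' law, since the colour charge weighted by $\lambda$ is not a Noether charge.

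### 1.3 Outline of the paper

In Sect. 2 we define the theory and prove (a). In Sect. 3 we derive the kinetic equation of the lattice modes and obtain (b). Sect. 4 establishes (c), and Sect. 5 contains the conclusions. The lattice notation is collected in the Appendix.

## 2 The regulated theory

### 2.1 The lattice Hamiltonian

We work on a finite periodic cubic lattice of spacing $a$, with continuous time, and keep $a\Lambda<\pi$ fixed. We first need a Hamiltonian for which $\omega=|{\bf k}|$ holds exactly below $\Lambda$. This is an extension of the usual improvement [13].

On $0\le k\le\pi/a$, choose a smooth function $\kappa(k)$ with $\kappa(0)=0$ and $\cos(ka/2)\le\kappa'\le1$. Let $\kappa'=1$ for $k\le\Lambda$, and $\kappa'=\cos(ka/2)$ near $\pi/a$. With $\hat k=(2/a)\sin(ka/2)$, the ratio $s=\kappa/\hat k\ge1$ is a smooth function of $\hat k^2$.

Let $s_i$ be this function of the covariant second difference $\Delta_i$, and let $Z$ act as $s_i^{-1}$ on the $i$-th component of a link field. In terms of the links $U$ and their canonical momenta $\Pi$, we take

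$$
H=\frac12(E,E)+V(U)+\frac{m^2}2\langle(W,W)\rangle_v,\qquad E=Z\Pi, \tag{2.1}
$$

with the potential $V\ge0$ given in the Appendix. The average $\langle\dots\rangle_v$ now runs over a finite set of unit vectors with positive weights and cubic symmetry. This set can be refined at will, independently of the cutoff.

For small oscillations $\alpha=Z^{-1}\delta A$ and $e=\delta E$ of the gauge field alone, Hamilton's equations are

$$
\dot\alpha=-e,\qquad \dot e=\omega^2\alpha-\boldsymbol\kappa\,(\boldsymbol\kappa\cdot\alpha),\qquad \omega^2=\boldsymbol\kappa^2, \tag{2.2}
$$

where $\kappa_i=s(k_i)\hat k_i$. The two transverse modes are degenerate, and $\omega=|{\bf k}|$ whenever $\omega\le\Lambda$.

Coupling $W$ as in Ref. [11] gives

$$
\dot A=-ZE,\qquad \dot E=F+Y-m^2ZR^\dagger\langle{\bf v}W\rangle_v,\qquad \dot W=-{\bf v}\cdot\tilde DW+{\bf v}\cdot RZE. \tag{2.3}
$$

Here $F=Z\,\delta V/\delta A$ is the magnetic force, and $Y$ denotes the terms of Hamilton's equations which are quadratic in $E$. The operator $R$ averages from links to sites, and $\tilde D_i=R_iD_i$ is antisymmetric. Equations (2.3) conserve $H$, the volume element $d\Gamma=dU\,d\Pi\,dW$, and the value of ${\rm div}\,\Pi-m^2\langle W\rangle_v$ at each site.

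### 2.2 The subtraction

Let $h(\omega)$ be smooth, with $0\le h\le1$, $h=0$ for $\omega\le\Lambda/2$, and $h=1$ for $\omega\ge\Lambda$. We set

$$
\lambda=1-h^2,\qquad \Omega=\sum_i\Delta_is_i^2,\qquad Q=\Omega^{-1/2}\,h(\Omega^{1/2})\,\iota . \tag{2.4}
$$

The operator $\Omega$ is the covariant version of $\omega^2$, and the isometry $\iota$ attaches a link field to the two ends of the link. Thus $Q$ is a covariant high-pass filter, and $Q^\dagger Q$ has the symbol $h^2/\omega^2$. Define

$$
\chi=QE,\qquad \psi=QF . \tag{2.5}
$$

For small transverse oscillations, $\dot\chi=\psi$ and $\dot\psi=-\Omega\chi$. So $\chi$ behaves as a scalar copy of the hard gluons, and we shall subtract its charge $g[\chi,\psi]$ and its current. This resembles a Pauli–Villars subtraction, except that $\chi$ is not a new degree of freedom.

The current is defined by varying the links in $\Omega$ at fixed $\chi$:

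$$
(j_\chi,\delta A)=-\tfrac12(\chi,\delta\Omega\,\chi). \tag{2.6}
$$

The form $(\chi,\Omega\chi)$ is invariant under $\delta A=D\vartheta$, $\delta\chi=-g[\vartheta,\chi]$. This gives the identity

$$
{\rm div}\,j_\chi=g[\chi,\Omega\chi]. \tag{2.7}
$$

We add to $\dot E$ the force

$$
X=Zj_\chi-\tfrac12Q^\dagger\dot\Omega\,\chi . \tag{2.8}
$$

The first term removes a fraction $h^2$ of the current of each mode, and the second removes the same fraction of the work. Since $\dot A=-ZE$, Eq. (2.6) gives $(E,Zj_\chi)=\frac12(\chi,\dot\Omega\chi)$. Hence, for any configuration,

$$
(E,X)=0. \tag{2.9}
$$

### 2.3 Gauss' law and the equations of motion

We impose Gauss' law in the form

$$
C\equiv{\rm div}\,\Pi+g[\chi,\psi]-m^2\langle W\rangle_v=0 . \tag{2.10}
$$

This constraint is linear in $E$ and $W$:

$$
C=-{\cal D}^\dagger E-m^2\langle W\rangle_v,\qquad {\cal D}\varphi\equiv Z^{-1}D\varphi-gQ^\dagger[\psi,\varphi]. \tag{2.11}
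$$

It is not exactly conserved by Eqs. (2.3) with $X$ added. Let $S$ be its rate of change under these equations. Using (2.7), we find

$$
S=g[\chi,\dot\psi+\Omega\chi]+g[\dot\chi-\psi,\psi]-\tfrac12\,{\rm div}\,Z^{-1}Q^\dagger\dot\Omega\chi , \tag{2.12}
$$

where the time derivatives are evaluated with the same equations. The part of $S$ which is quadratic in $E$ is $S_E=-\dot{\cal D}^\dagger E-{\cal D}^\dagger(Y+X)$.

We cancel $S$ by a force normal to the constraint surface, and then compensate for the resulting compression of phase space. Both steps are familiar from non-Hamiltonian molecular dynamics [14]. Let

$$
L={\cal D}^\dagger{\cal D}+m^2,
$$

and define a link field $\theta(U)$ by

$$
(\theta,E)={\rm Tr}\,\frac{\partial}{\partial E}\left(X+{\cal D}L^{-1}S_E\right). \tag{2.13}
$$

The right-hand side is indeed linear in $E$. The regulated theory is

$$
\begin{aligned}
\dot A&=-ZE,\\
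\dot E&=F+Y-m^2ZR^\dagger\langle{\bf v}W\rangle_v+X+{\cal D}\varphi+T\theta,\\
\dot W&=-{\bf v}\cdot\tilde DW+{\bf v}\cdot RZE+\varphi,\qquad\qquad \varphi=L^{-1}(S-T{\cal D}^\dagger\theta),
\end{aligned}\tag{2.14}
$$

with initial conditions drawn from the measure

$$
d\Gamma\;\delta(C)\;e^{-H/T}. \tag{2.15}
$$

### 2.4 Exact properties

We assume $m^2>0$. Then $L\ge m^2$, and all the coefficients in (2.14) are smooth functions on the compact space of links.

(i) *Symmetries.* Every ingredient is gauge covariant and respects the lattice symmetries. Under $t\to-t$, $E\to-E$, $W({\bf v})\to-W(-{\bf v})$, the quantities $X$, $Y$, $\theta$, $S$ and $\varphi$ are even, while $C$ is odd. The equations are therefore reversible.

(ii) *Gauss' law.* By (2.11), $\dot C=S-{\cal D}^\dagger({\cal D}\varphi+T\theta)-m^2\varphi=0$. This holds on the whole phase space.

(iii) *Energy.* By (2.9) and (2.11),

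$$
\dot H=T(\theta,E)-(C,\varphi). \tag{2.16}
$$

On the surface $C=0$ we have $|\dot H|\le T\sup\|\theta\|\sqrt{2H}$. Thus $\sqrt H$ grows at most linearly, and every solution exists for all times.

(iv) *Invariance of the measure.* Write $\xi=(E,W)$, with the norm $(E,E)+m^2\langle(W,W)\rangle_v$, and $C={\cal C}\xi$. Then ${\cal C}^\dagger\varphi=-({\cal D}\varphi,\varphi)$ and ${\cal C}{\cal C}^\dagger=L$. The terms of (2.3) which are linear in $\xi$ have the form ${\sf A}\xi$, with ${\sf A}$ antisymmetric. Accordingly,

$$
S={\cal C}(F,0)+{\cal C}{\sf A}\xi+S_E .
$$

We now compute the divergence of the flow with respect to $d\Gamma$. Equations (2.3) contribute nothing, and neither do the added forces which are independent of $\xi$. The added force which is linear in $\xi$ contributes $-{\rm Tr}({\cal C}^\dagger L^{-1}{\cal C}\,{\sf A})$. This vanishes, being the trace of a symmetric operator times an antisymmetric one. The remaining forces contribute $(\theta,E)$, by (2.13).

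Together with (2.16), this shows that the rate of change of $e^{-H/T}d\Gamma$ along the flow is

$$
\Big[(\theta,E)-\dot H/T\Big]e^{-H/T}d\Gamma=\frac{(C,\varphi)}{T}\,e^{-H/T}d\Gamma .
$$

It vanishes at $C=0$. Since $C$ is conserved and ${\cal C}$ has full rank, the measure (2.15) is invariant. This completes the proof of (a).

## 3 Kinetic theory for the lattice modes

### 3.1 Approximation scheme

We split the fields into a soft background, denoted by a bar, and hard fluctuations $\alpha,e,w$ in the background Coulomb gauge. At one loop, the fluctuations obey the linearized equations, and the terms bilinear in them are averaged in the equations for the background.

As in Ref. [1], the background is strong enough for all the non-linear HTL effects to matter:

$$
\partial\sim g\bar A\sim g\bar W\sim m\sim p,\qquad g\bar E\sim g\bar B\sim p^2 .
$$

We expand in $\epsilon=p/\Lambda$ at fixed loop momentum ${\bf k}\ne0$. The region $k\sim p$, where this expansion does not apply, gives the soft loop. Three observations simplify the calculation.

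(i) The symbol of $Q$ vanishes in a neighbourhood of ${\bf k}=0$. Hence $\bar\chi=\bar\psi=0$ to all orders in $\epsilon$. At tree level the background obeys (1.1) with $m_D\to m$, up to ordinary $O(a^2p^2)$ errors.

(ii) Write the continuum covariant derivative as $\nabla+i{\cal A}$, with ${\cal A}=g\bar A^b\tau^b$. A constant potential along one colour direction is a pure gauge. Therefore a covariant operator with symbol $\sigma({\bf k})$ equals $\sigma+{\cal A}\cdot\nabla_k\sigma+O(\epsilon^2)$. Covariant operators multiply as their symbols do, up to terms containing the field strength.

(iii) The fluctuations $w$ have frequencies $\sum_iv_i\sin(k_ia)/a$. These are strictly smaller in modulus than $\omega({\bf k})$, so they are not resonant with the gluons. The normalized amplitude $mw$ couples to the gluons through an antisymmetric operator of order $m$. An orthogonal transformation $1+O(\epsilon)$ removes this coupling and leaves the thermal covariance unchanged. In particular, correlations between $w$ and the gluons contain no inverse power of $m$.

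By dimensional analysis, the one-loop terms are then of the form

$$
\begin{aligned}
&gT\Lambda^2(c_0+c_1\epsilon+c_2\epsilon^2+\dots)&&\text{in }\dot E\text{ and }C,\\
&gT\Lambda\,(c_0'+c_1'\epsilon+\dots)&&\text{in }\dot A\text{ and }\dot W .
\end{aligned}\tag{3.1}
$$

The terms $c_0$ and $c_0'$ vanish by colour symmetry. The linear divergences are thus the terms $c_1$. We compute them first without $\varphi$ and $\theta$, to which we return in Sect. 3.4.

### 3.2 The kinetic equation

Let $u=(\omega\alpha-ie)/\sqrt2$ be the positive-frequency amplitude of the transverse modes, with $\omega$ and the transverse projection understood covariantly. Their energy is $(u,u)$, up to $O(\epsilon^2)$. By (ii) and (iii), the linearized equation has the form

$$
\dot u=-i\,\omega({\bf k}+{\cal A})\,u+\Gamma u+\dots \tag{3.2}
$$

The frequency operator is Hermitian, and $\Gamma=O(\Lambda\epsilon^2)$ is a matrix in colour and polarization. The dots stand for couplings of the same order to $u^*$ and $w$. These are not resonant, and produce correlations of relative order $\epsilon^2$ only.

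We shall need only the Hermitian part of $\Gamma$, and this follows from the energy balance. Let $H_2$ be the part of the Hamiltonian which is quadratic in the fluctuations. A change $\delta{\cal A}$ shifts the frequency of both polarizations by ${\bf v}\cdot\delta{\cal A}$, with ${\bf v}=\nabla_k\omega$. Since $(u,u)/\omega$ is the action variable,

$$
\delta H_2\simeq\Big(u,\frac{{\bf v}\cdot\delta{\cal A}}{\omega}\,u\Big). \tag{3.3}
$$

The sign $\simeq$ means that we keep the leading order and drop the terms oscillating at hard frequencies. Similarly, $\delta\Omega=2\omega\,{\bf v}\cdot\delta{\cal A}$ and $\chi=Qe$ give

$$
\tfrac12(\chi,\delta\Omega\,\chi)\simeq\Big(u,\,h^2\,\frac{{\bf v}\cdot\delta{\cal A}}{\omega}\,u\Big). \tag{3.4}
$$

The Hamiltonian motion changes the energy of the fluctuations at the rate $\partial_tH_2$, which is (3.3) with $\delta{\cal A}\to\dot{\cal A}$. The terms of $H_2$ of order $\epsilon^2$ contribute to this rate only at order $\epsilon^3$. Since $\bar\chi=0$, the linearization of $X$ is $-\frac12Q^\dagger\dot{\bar\Omega}Qe$. Its power is minus the expression (3.4), with the same replacement. Therefore

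$$
\Gamma+\Gamma^\dagger=\lambda\,\frac{{\bf v}\cdot\dot{\cal A}}{\omega}=-g\,\frac\lambda\omega\,{\bf v}\cdot\bar{\bf E}^b\tau^b. \tag{3.5}
$$

The covariance ${\cal N}=\langle uu^\dagger\rangle$ obeys

$$
\dot{\cal N}=-i(\omega{\cal N}-{\cal N}\omega)+\Gamma{\cal N}+{\cal N}\Gamma^\dagger .
$$

In equilibrium it is $T$ times the unit matrix. Set ${\cal N}=T+\delta{\cal N}$, where $\delta{\cal N}=O(\epsilon T)$. The unit matrix drops out of the commutator, and $\Gamma\,\delta{\cal N}$ is of higher order. In particular, magnetic forces and rotations of the polarization play no role. After a Wigner transform, the commutator becomes a covariant drift term:

$$
(\partial_t+{\bf v}\cdot\bar{\bf D})\,\delta{\cal N}=-gT\,\frac\lambda\omega\,{\bf v}\cdot\bar{\bf E}^b\tau^b . \tag{3.6}
$$

The solution is proportional to the unit matrix in polarization:

$$
\delta{\cal N}=-gT\,\frac\lambda\omega\,W_{\rm lat}^b\tau^b,\qquad (\partial_t+{\bf v}\cdot\bar{\bf D})W_{\rm lat}={\bf v}\cdot\bar{\bf E}. \tag{3.7}
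$$

### 3.3 The induced current

The force of the fluctuations on the background is $\delta H_2/\delta\bar A+j_\chi\equiv-{\bf j}$. By (2.6), (3.3) and (3.4), it carries the weight $1-h^2=\lambda$. The second term of $X$ has a soft component only if $Q^\dagger$ is varied. It is then proportional to $\bar E$, and thus of order $\epsilon^2$.

In Gauss' law, the bilinear part of $-{\rm div}\,\Pi$ is the Noether charge

$$
g[\alpha,\dot\alpha]^b\simeq-g\,u^\dagger\tau^bu/\omega .
$$

From it we subtract $g[\chi,\psi]\simeq h^2g[\alpha,\dot\alpha]$, which again leaves the weight $\lambda$.

The equilibrium part of ${\cal N}$ contributes to these sources a local, gauge-covariant expression in the background, and there is none of order $\epsilon$. Taking the trace over colour and polarization, we are left with

$$
(\rho,{\bf j})^b=-g\int_k\frac\lambda\omega\,(1,{\bf v})\,{\rm tr}\,\tau^b\delta{\cal N}
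=2g^2NT\int_k\frac{\lambda^2}{\omega^2}\,(1,{\bf v})\,W^b_{\rm lat}. \tag{3.8}
$$

On the support of $\lambda$ we have $\omega=|{\bf k}|$ and ${\bf v}={\bf k}/|{\bf k}|$. Hence $W_{\rm lat}$ depends only on the direction of ${\bf k}$, and the radial integral factorizes:

$$
(\rho,{\bf j})=\delta m^2\int\frac{d^2{\bf v}}{4\pi}\,(1,{\bf v})\,W_{\rm lat}(x,{\bf v}), \tag{3.9}
$$

with $\delta m^2$ given by (1.4). Equations (3.7) and (3.9) define the full non-linear HTL current. They therefore apply to amplitudes with any number of soft legs.

### 3.4 The constraint forces

The multiplier $\varphi$ requires care, because $L^{-1}\sim1/p^2$ at soft momenta. A term of order $gT\Lambda^3\epsilon^n$ in $S$ contributes $gT\Lambda^2\epsilon^{n-1}$ to $\dot E$, and $gT\Lambda\epsilon^{n-2}$ to $\dot W$. We must show that there are no such terms with $n\le2$.

To first order in the fluctuations, Eqs. (2.2), (2.3) and Gauss' law give

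$$
\dot\psi+\Omega\chi=-im^2Q\,\boldsymbol\kappa\,\langle w\rangle_v,\qquad \dot\chi-\psi=-m^2QZR^\dagger\langle{\bf v}w\rangle_v , \tag{3.10}
$$

up to terms proportional to $\bar E$, $\bar B$ or $m^2\bar W$.

Only the last term of (2.12) has a part $S^{(1)}$ linear in the fluctuations, and this part is proportional to $\bar E$. The hard multiplier $\varphi^{(1)}=\bar L^{-1}S^{(1)}$ is therefore of order $\epsilon^2$, and so is its direct contribution ${\cal D}^{(1)}\varphi^{(1)}$ to the current. Its force on the fluctuations is normal to the constraint surface and does no work, so that (3.5) is unchanged.

At second order,

$$
\bar L\,\varphi^{(2)}=S^{(2)}-L^{(1)}\varphi^{(1)} .
$$

Every soft term on the right contains a factor $\bar E$, $\bar B$ or $m^2$. For the first two terms of (2.12) this follows from (3.10). The last term has a soft component only if the operator ${\rm div}\,Z^{-1}Q^\dagger$ is varied, which leaves the factor $\dot{\bar\Omega}\propto\bar E$. Thus $n\ge2$.

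For $n=2$, the remaining average is taken in the trivial background. The terms with $m^2$ are then commutators averaged with a colour-singlet covariance, and they vanish. The other terms would give a scalar linear in $\bar E$ or $\bar B$, which cubic symmetry forbids. Hence $n\ge3$. The same explicit factors suppress the low-frequency fluctuations of $S$ by a power of $\epsilon$ relative to those of $\partial_t\rho$.

Finally, the force $T\theta$ is already of one-loop order, and is to be evaluated on the background. For smooth fields, (2.13) reduces to

$$
(\theta,\bar E)=-\tfrac12{\rm Tr}\left[(1-{\cal D}L^{-1}{\cal D}^\dagger)\,Q^\dagger\dot\Omega\,Q\right].
$$

The filter restricts this trace to hard momenta. So $\theta$ has a local, covariant expansion, which cannot start before order $\epsilon^2$. Neither $\varphi$ nor $\theta$ contributes to the linear divergence.

### 3.5 The noise and the matching

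We must also match the initial conditions. Let ${\cal N}$ now denote the Wigner transform of $uu^\dagger$ for a single initial condition. To leading order it obeys the same equation (3.6).

In the measure (2.15), the hard part of the constraint fixes the longitudinal electric field. Before the soft part is imposed, $u$ is Gaussian with covariance $T$. Wick's theorem gives

$$
\big\langle{\rm tr}\,\tau^b{\cal N}({\bf x},{\bf k})\;{\rm tr}\,\tau^c{\cal N}({\bf x}',{\bf k}')\big\rangle=2NT^2\delta^{bc}\,\delta^3({\bf x}-{\bf x}')\,(2\pi)^3\delta^3({\bf k}-{\bf k}').
$$

The combination which enters the sources is

$$
W^b_{\rm lat}({\bf x},{\bf v})=-\frac g{\delta m^2}\int\frac{k^2dk}{2\pi^2}\,\frac\lambda k\,{\rm tr}\,\tau^b{\cal N}({\bf x},k{\bf v}),
$$

in agreement with (3.7). Its covariance is

$$
\langle W^b_{\rm lat}({\bf x},{\bf v})\,W^c_{\rm lat}({\bf x}',{\bf v}')\rangle=\frac T{\delta m^2}\,\delta^{bc}\,\delta^3({\bf x}-{\bf x}')\,\delta({\bf v},{\bf v}'), \tag{3.11}
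$$

where $\delta({\bf v},{\bf v}')$ is normalized with respect to $d^2{\bf v}/4\pi$.

The cumulant of order $n$ of the sources involves $\int_k(\lambda/\omega)^n$. For $n\ge4$ this does not grow with $\Lambda$. For $n=3$ its coefficient ${\rm tr}\,\tau^b(\tau^c\tau^d+\tau^d\tau^c)$ vanishes. The part of the noise which grows with the cutoff is therefore Gaussian.

We can now combine the lattice modes with the bare field. As the set of directions is refined, $\langle\dots\rangle_v$ becomes the angular average, and the soft fields couple only to

$$
W_{\rm tot}=\frac{m^2\bar W+\delta m^2W_{\rm lat}}{m^2+\delta m^2}.
$$

This field obeys the Vlasov equation in (1.1), and enters the current and Gauss' law with the coefficient $m^2+\delta m^2$. By (3.11), its variance is $T/(m^2+\delta m^2)$, as required by (1.2). The single choice

$$
m^2=m_D^2-\delta m^2 \tag{3.12}
$$

thus matches both the equations of motion and the thermal weight. Since $\delta m^2\le g^2NT\Lambda/\pi^2$, the bare parameter is positive whenever $\Lambda<\pi^2T/3$.

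The static limit provides a check which does not use the kinetic equation. Represent $\delta(C)$ by an integral over a field $A_0$, and integrate over $E$ and $W$. This gives $A_0$ the energy

$$
\tfrac12({\cal D}A_0,{\cal D}A_0)+\tfrac12m^2(A_0,A_0).
$$

For constant $A_0$ and a transverse fluctuation, (2.11) gives

$$
{\cal D}A_0=g[\alpha,A_0]-gh^2[\alpha,A_0]=g\lambda[\alpha,A_0].
$$

This is transverse, and so does not mix with the hard modes of $A_0$. Averaging with the propagator $T/\omega^2$ adds $2g^2NT\int_k\lambda^2/\omega^2$ to $m^2$, in agreement with (3.8).

### 3.6 The next order

The terms $c_2$ and $c_1'$ in (3.1) would be independent of $\Lambda$, and as large as the soft loop. We now show that they vanish.

At these orders, the one-loop terms are integrals over ${\bf k}$ of monomials in $\bar D_\mu$, $g\bar W$, $m^2$, $\bar L^{-1}$ and the retarded inverse of $\partial_t+{\bf v}\cdot\bar{\bf D}$. No other small denominators occur. Indeed, the gluons do not resonate with $w$, and resonances among the fluctuations $w$ enter with an extra factor $m^2$. The order in $\epsilon$ of a monomial is its degree, with $\bar D_\mu$, $g\bar W$ and $m$ each counting as one.

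Consider the product of time reversal and space inversion. It acts as $x\to-x$, $D_\mu\to-D_\mu$ and $W\to-W$, and it exchanges the retarded and advanced prescriptions. Apart from this exchange, it multiplies a monomial of degree $n$ by $(-1)^n$.

On the other hand, this transformation is an exact symmetry of (2.14) and (2.15). Under it, $\dot E$ and $C$ are odd, while $\dot A$ and $\dot W$ are even. The terms of even degree must therefore cancel in $\dot E$ and $C$, and those of odd degree in $\dot A$ and $\dot W$. Hence $c_2=c_1'=0$, which completes the derivation of (b).

## 4 Why the regulator cannot be Hamiltonian

Consider any gauge-invariant and translation-invariant lattice Hamiltonian, of the form kinetic plus potential energy, with finitely many variables per cell. We assume that the modes at the cutoff are weakly coupled. Their squared frequencies $\omega_n^2({\bf k})$ are the eigenvalues of a Hermitian matrix ${\sf H}({\bf k})$.

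By short range we mean that ${\sf H}$ is continuously differentiable on the Brillouin zone. We also assume that its bands cross only on a set of measure zero. Both conditions hold for couplings of finite range. Finally, we allow any number of Vlasov fields, with arbitrary velocities and a non-negative distribution of weights $d\nu({\bf v})$.

The calculation of Sect. 3.5 applies band by band, with $\lambda=1$. The colour density carried by the lattice modes and the Vlasov fields has the free-streaming correlator

$$
\langle\rho^b(t,{\bf p})\,\rho^c(0,-{\bf p})\rangle=T\delta^{bc}\int d\mu({\bf v})\,e^{-i{\bf v}\cdot{\bf p}\,t} \tag{4.1}
$$

per unit volume, where

$$
d\mu=d\nu+g^2NT\sum_n\int_k\frac{\delta^3({\bf v}-\nabla_k\omega_n)}{\omega_n^2}\,d^3v. \tag{4.2}
$$

The sum runs over the propagating modes in the adjoint representation. Other representations would add further non-negative terms.

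The correlator (4.1) is the Fourier transform of $\mu$, and so determines it. To agree with the HTL theory, $\mu$ must be supported on the sphere $|{\bf v}|=1$. Since no term of (4.2) is negative, every band must then satisfy $|\nabla_k\omega_n|=1$ almost everywhere.

This is impossible for the highest band. Let $y({\bf k})$ be the largest eigenvalue of ${\sf H}({\bf k})$, and let it reach its maximum $y_0>0$ at ${\bf k}_0$. For any unit eigenvector $\zeta$ of ${\sf H}({\bf k}_0)$ with eigenvalue $y_0$,

$$
\zeta^\dagger{\sf H}({\bf k})\zeta\le y({\bf k})\le y_0,
$$

with equality at ${\bf k}_0$. Hence $\zeta^\dagger\nabla{\sf H}({\bf k}_0)\zeta=0$, even if several bands meet at that point.

Now let ${\bf k}\to{\bf k}_0$. Every limit point of the highest eigenvectors $\zeta({\bf k})$ is such a vector $\zeta$. Consequently $\nabla y=\zeta({\bf k})^\dagger\nabla{\sf H}({\bf k})\zeta({\bf k})$ tends to zero. The group velocity is thus smaller than $1/2$ almost everywhere in a neighbourhood of ${\bf k}_0$.

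It follows that $\mu$ has positive weight in the region $|{\bf v}|<1/2$. For a given form of the Hamiltonian, this weight is at least a positive constant times $g^2T/a$, whatever the choice of $\nu$. This proves (c). It also shows that the instability met in Ref. [9] is not peculiar to the Wilson action, since exact matching always requires negative weights. The theory of Sect. 2 has slow modes too, but they enter (3.8) with the weight $\lambda^2=0$.

## 5 Conclusions

The classical effective theory of Ref. [1] can be given a gauge-invariant lattice definition in which all the one-loop linear divergences are absorbed by the Debye mass. The energy is positive, and the thermal ensemble is exactly stationary. With a Hamiltonian lattice regulator, the unmatched part of the one-loop amplitudes exceeds the soft loop by a factor $\Lambda/p$. Here that term is absent, and so is the next one. A regulator which preserves equilibrium has recently been constructed for stochastic hydrodynamics [15]. There the Poisson bracket can be left untouched, which Sect. 4 excludes for the present problem.

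The construction has a cost. The equations involve functions of covariant Laplacians, the trace (2.13), and a screened Poisson equation whose solution has a range $1/m$. The energy of a single trajectory is not exactly constant. We have not studied how to implement these equations efficiently.

The matching has been derived at one loop, and we make no claim about the two-loop logarithms discussed in Ref. [7]. Power counting suggests that collisions at the cutoff scale modify the self-energy by a relative amount $g\Lambda/T$ at $p\sim gT$. This is smaller than the soft loop for $\Lambda\ll T$, but it is only an estimate. The usual $O(a^2p^2)$ errors, and those due to the finite set of directions, remain to be removed by extrapolation.

## Appendix: Notation and conventions

For fields in the Lie algebra we write $(X,Y)=a^3\sum_xX^bY^b$ and $[X,Y]^b=f^{bcd}X^cY^d$. Vector components are summed in both expressions, and a dagger denotes the adjoint. In the continuum, ${\bf D}X=\nabla X+g[{\bf A},X]$. The generators $(\tau^b)_{cd}=if^{bcd}$ have the colour trace ${\rm tr}\,\tau^b\tau^c=N\delta^{bc}$.

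The links act in the adjoint representation. A variation $\delta A$ means $\delta U_i(x)=ga\,{\rm ad}(\delta A_i(x))\,U_i(x)$, and $\dot A$ is defined in the same way. The lattice derivatives are

$$
D_iX(x)=\frac{U_i(x)X(x+a\hat\imath)-X(x)}a,\qquad {\rm div}=-D^\dagger,\qquad \Delta_i=D_i^\dagger D_i .
$$

For a link field, let $X_i^-(x)=U_i^{-1}(x-a\hat\imath)X_i(x-a\hat\imath)$. Then

$$
R_iX=\tfrac12(X_i+X_i^-),\qquad \iota X=\tfrac1{\sqrt2}\,(X_i,\,-X_i^-)_{i=1,2,3},\qquad \iota^\dagger\iota=1 .
$$

The operator $\Omega$ acts separately on each of the six components of $\iota X$.

Let $V_W$ be the Wilson magnetic energy, and $B_{ij}$ the Lie-algebra part of the plaquette divided by $ga^2$. The potential is

$$
V=V_W+\frac12\sum_{i<j}\big(B_{ij},(s_is_j^2s_i-1)B_{ij}\big),
$$

averaged over the lattice rotations and reflections. It is non-negative because $s_i\ge1$. Its quadratic part is $\frac12|\boldsymbol\kappa\times\alpha|^2$, which gives (2.2).

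The symbol of an operator is its Fourier transform at $U=1$, with link fields assigned to the midpoints of the links. The symbols of $Z$, $\Omega$ and $Q$ are smooth, so these operators have regular gradient expansions. Finally, $\int_k$ stands for $\int d^3k/(2\pi)^3$ over the Brillouin zone.
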